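\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\func}{\operatorname}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Hyperbolicity of semigroups and truncated orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47D06; Secondary: 42B15}

\begin{abstract}
We give a short proof of the theorem of Y.~Latushkin and R.~Shvidkoy
that describes hyperbolic semigroups on Banach spaces by multiplier
estimates for the resolvent. If hyperbolicity fails, a truncated orbit
of an approximate eigenvector violates the strong and the weak type
estimates at once. No transference, evolution semigroups or
Kaashoek--Verduyn Lunel theory are needed, and the weak type estimate
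is used on the imaginary axis only.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a strongly continuous semigroup
$\mathbf{T}=(T_t)_{t\ge0}$ on a complex Banach space $X$. In the
tradition of O.~Perron, one detects hyperbolicity of $\mathbf{T}$, that
is, exponential dichotomy of $\dot u=Au$, by solving $\dot u=Au+f$ on
the whole line. On the Fourier side the solution operator is the
multiplier $M_0:f\mapsto[R(i\cdot,A)\hat f]^\vee$.

Y.~Latushkin and R.~Shvidkoy \cite[Theorem 2.7]{LS} proved that
hyperbolicity is equivalent to each of three estimates: an $L_p$-bound
for $M_0$, a weak type $(1,1)$ bound for the multipliers on vertical
lines near $i\R$, and a scalar inequality for the matrix elements of
the resolvent on those lines. They also recovered the Green's function
and the splitting projection as Ces\`aro integrals of the resolvent.
The aim of this note is to prove all of these assertions directly from
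textbook facts; see Theorem~\ref{main}.

We first recall the earlier work. The scalar inequality and the
Ces\`aro formulas are due to M.~Kaashoek and S.~Verduyn Lunel
\cite{KVL}, whose criterion had convergence of a Ces\`aro integral as
an additional hypothesis. Y.~Latushkin and S.~Montgomery-Smith
\cite{LM} showed that $\mathbf{T}$ is hyperbolic exactly when the
generator of its evolution semigroup on $L_p(\R;X)$ is invertible; see
also \cite{RS,CL}. As observed in \cite{LS}, this yields the
$L_p$-part of the theorem. Multiplier criteria for stability were given
by M.~Hieber \cite{Hi} and by Y.~Latushkin and F.~R\"abiger \cite{LR},
and were extended to $(L_p,L_q)$-multipliers by J.~Rozendaal and
M.~Veraar \cite{RV}.

The proof in \cite{LS} passes from the weak type bound to the scalar
inequality, and from there to the $L_p$-bound, by means of three lemmas
on distributions. It then transfers the multiplier to the circle and
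invokes the periodic theorem of \cite{LM,LR}. The Ces\`aro integral is
treated by almost everywhere summability, uniform boundedness of
bilinear maps, and a computation on $D(A^2)$. One implication and the
formula for the projection are quoted from \cite{KVL}.

Our argument rests on one observation. If $i\R$ lies in the resolvent
set but $\mathbf{T}$ is not hyperbolic, then there are orbits $T_tx$
whose norm stays between two fixed positive constants on arbitrarily
long intervals. Cut such an orbit off near both ends, and call the
result $u$. Then $f=\dot u-Au$ lives on two unit intervals, whereas
$M_0f=u$ is bounded below on a long one. This excludes the $L_p$-bound
and the weak type bound simultaneously. The scalar inequality gives the
$L_p$-bound by a shift of contour. Once hyperbolicity is known, the
resolvent is the Fourier transform of the Green's function, and the
Ces\`aro formulas are Fej\'er's theorem.

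The ingredients are not new. Test functions made from the orbit of an
approximate eigenvector appear, in the periodic setting, in
\cite[Lemma 2.1]{LM}, where it is remarked that a similar construction
is possible on the line. Cut-off arguments of this kind are standard for
evolution semigroups \cite{RS,CL}. Lemma~\ref{dense} is the usual
argument for the residual spectrum, cf.\ \cite[Theorem IV.3.7]{EN}, and
the shift of contour is also used in \cite[Lemma 2.6]{LS}. Our
contribution is to apply the truncated orbit to the multiplier itself
and to measure the outcome by its distribution function, which makes
the other steps listed above unnecessary.

\section{Multiplier characterization of hyperbolicity}

We use the following notation:
\begin{itemize}
\item $R(\lambda)=(\lambda-A)^{-1}$, and
$\mu=\sup_{0\le t\le1}\|T_t\|$;
\item $\hat f(s)=\int_\R f(t)e^{-ist}dt$ and
$\check f(t)=\frac1{2\pi}\int_\R f(s)e^{ist}ds$;
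\item $\mathcal S$ and $\mathcal S(X)$ are the scalar and the
$X$-valued Schwartz classes;
\item $M_\rho f=[R(\rho+i\cdot)\hat f]^\vee$ for $f\in\mathcal S(X)$;
\item $\langle r_\rho,\Phi\rangle=
\int_\R\langle x^*,R(\rho+is)x\rangle\Phi(s)\,ds$ for $x\in X$,
$x^*\in X^*$, $\Phi\in\mathcal S$;
\item $(C,1)\int_\R g(s)\,ds=
\lim_{N\to\infty}\int_{-N}^N(1-|s|/N)g(s)\,ds$.
\end{itemize}

\begin{definition}
The semigroup $\mathbf{T}$ is \emph{hyperbolic} if it commutes with a
bounded projection $P$, the \emph{splitting projection}, such that
$\mathbf{T}$ extends to a group on $\func{Ker}P$ and the
\emph{Green's function}
\[
G(t)=T_tP\quad(t>0),\qquad G(t)=-T_t(I-P)\quad(t<0)
\]
satisfies $\|G(t)\|\le Ke^{-\omega|t|}$ for some $K,\omega>0$.
\end{definition}

Besides the Laplace formula for the resolvent, we take two standard
facts from semigroup theory. First, $D(A^\infty)=\bigcap_kD(A^k)$ is
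dense in $X$ \cite[Proposition II.1.8]{EN}. Second, $\mathbf{T}$ is
hyperbolic if $\sigma(T_1)$ does not meet the unit circle
\cite[Proposition V.1.15]{EN}. Here $P$ is the Riesz projection of
$T_1$ for the unit disc, and the decay of $G$ comes from the spectral
radius formula.

\begin{lemma}\label{dense}
If $i\R\cap\sigma(A)=\emptyset$ and $|z|=1$, then $z-T_1$ has dense
range.
\end{lemma}

\begin{proof}
Write $z=e^{i\xi}$ with $\xi\in\R$, and let $x^*$ annihilate the range.
For $x\in X$ and $s\in\xi+2\pi\mathbb Z$ we have
\[
\int_0^1e^{-ist}T_tx\,dt=(I-e^{-is}T_1)R(is)x=z^{-1}(z-T_1)R(is)x.
\]
So all Fourier coefficients of the continuous function
$e^{-i\xi t}\langle x^*,T_tx\rangle$ on $[0,1]$ vanish. Hence the
function vanishes, and $t=0$ gives $x^*=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{orbit}
Suppose $i\R\cap\sigma(A)=\emptyset$ and $\mathbf{T}$ is not
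hyperbolic. Then for every integer $n\ge2$ there is an
$f\in C_c^\infty(\R;X)$ such that
\[
\|f\|_p\le8\mu\quad(1\le p\le\infty),\qquad
\|M_0f(t)\|\ge\frac1{2\mu}\quad(1\le t\le n).
\]
\end{lemma}

\begin{proof}
Take $z\in\sigma(T_1)$ with $|z|=1$. By Lemma~\ref{dense}, $T_1-z$ is
not bounded below. Each $T_k-z^k$ is the product of a bounded operator
and $T_1-z$, so there is a unit vector $x$, which we may take in
$D(A^\infty)$, with $\|T_kx-z^kx\|<1/2$ for $k=0,\dots,n+1$. For
$k\le t\le k+1\le n+1$ we have $\|T_tx\|\le\mu\|T_kx\|$ and
$\|T_{k+1}x\|\le\mu\|T_tx\|$. Therefore
\begin{equation}\label{flat}
\frac1{2\mu}\le\|T_tx\|\le2\mu,\qquad 0\le t\le n+1.
\end{equation}
Choose $\psi\in C_c^\infty(0,n+1)$ with $\psi=1$ on $[1,n]$ and
$|\psi'|\le2$, and put
\[
u(t)=\psi(t)T_tx,\qquad f(t)=\psi'(t)T_tx,
\]
both extended by zero. These functions belong to $C_c^\infty(\R;X)$ and
satisfy $\dot u-Au=f$. As $A$ is closed, $(is-A)\hat u(s)=\hat f(s)$,
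that is, $M_0f=u$. Since $f$ vanishes outside $[0,1]\cup[n,n+1]$, both
estimates follow from \eqref{flat}.
\end{proof}

In order that $M_\rho$ and $r_\rho$ be defined for small $|\rho|$,
conditions 2)--5) below are understood to include the following
requirement: for some $\delta>0$ and $C,m\ge0$,
\begin{equation}\label{temp}
R(\lambda)\text{ exists and }\|R(\lambda)\|\le C(1+|\lambda|)^m
\quad\text{for }|\func{Re}\lambda|\le\delta.
\end{equation}
The standing assumption of \cite{LS}, that $R(i\cdot)$ is bounded on
$\R$, implies \eqref{temp} with $m=0$ by the Neumann series.

As usual, $R(i\cdot)$ is a \emph{Fourier multiplier} on $L_p(\R;X)$ if
$\|M_0f\|_p\le C\|f\|_p$ for $f\in\mathcal S(X)$. We say that $M_\rho$
is of \emph{weak type} $(p,q)$ if
\[
\func{mes}\{t:\|M_\rho f(t)\|\ge\sigma\}\le(C\|f\|_p/\sigma)^q,
\qquad\sigma>0,\quad f\in\mathcal S(X).
\]
Thus weak type $(1,1)$ is boundedness from $L_1(\R;X)$ to
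$L_{1,\infty}(\R;X)$. Apart from condition 5), which we add, the
following is \cite[Theorem 2.7]{LS}.

\begin{theorem}\label{main}
Let $\mathbf{T}$ be a strongly continuous semigroup on $X$. The
assertions below are equivalent:
\begin{enumerate}
\item[1)] $\mathbf{T}$ is hyperbolic;
\item[2)] $R(i\cdot)$ is a Fourier multiplier on $L_p(\R;X)$ for some
(equivalently, for every) $p\in[1,\infty)$;
\item[3)] for some $\rho_0>0$, $M_\rho$ is of weak type $(1,1)$
whenever $|\rho|<\rho_0$;
\item[4)] for some $\rho_0>0$ and each $|\rho|<\rho_0$ there is a
$K_\rho$ such that
\[
|\langle r_\rho,\Phi\rangle|\le K_\rho\|x\|\,\|x^*\|\,\|\check\Phi\|_1,
\qquad x\in X,\ x^*\in X^*,\ \Phi\in\mathcal S;
\]
\item[5)] $M_0$ is of weak type $(p,q)$ for some $p,q\in[1,\infty)$.
\end{enumerate}
When they hold, $M_0f=G*f$ for all $f\in L_1(\R;X)$, and the integral
\begin{equation}\label{ces}
\frac1{2\pi}(C,1)\int_\R R(is)x\,e^{ist}\,ds
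\end{equation}
converges for all $x\in X$ and $t\in\R$. For $t\ne0$ it equals $G(t)x$.
If $G(0)x$ denotes its value at $t=0$, then $P=\frac12I+G(0)$.
\end{theorem}

\begin{proof}
2) for some $p$ $\Rightarrow$ 5) is Chebyshev's inequality, and
3)$\Rightarrow$5) is trivial.

\smallskip
5)$\Rightarrow$1). Otherwise Lemma~\ref{orbit} and 5), with
$\sigma=1/(2\mu)$, give $n-1\le(16C\mu^2)^q$ for every $n$, which is
absurd.

\smallskip
1)$\Rightarrow$3) and 4). Apply the Laplace formula for the resolvent
to $(T_t)_{t\ge0}$ on $\func{Im}P$ and to $(T_{-t})_{t\ge0}$, whose
generator is $-A$, on $\func{Ker}P$. This gives
\begin{equation}\label{lap}
R(\rho+is)x=\int_\R e^{-ist}G_\rho(t)x\,dt,\qquad|\rho|<\omega,
\end{equation}
where $G_\rho(t)=e^{-\rho t}G(t)$. In particular, \eqref{temp} holds
with $m=0$. By Fubini's theorem,
\[
M_\rho f=G_\rho*f,\qquad
\langle r_\rho,\Phi\rangle=
\int_\R\langle x^*,G_\rho(t)x\rangle\hat\Phi(t)\,dt.
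\]
Since $\|G_\rho(\cdot)\|$ is integrable, $M_\rho$ is bounded on
$L_1(\R;X)$, whence 3). Since it is at most $K$, we get 4) with
$K_\rho=2\pi K$.

\smallskip
4)$\Rightarrow$2) for every $p$. Take $\delta<\rho_0$ in \eqref{temp}.
For $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$ and
$\int\varphi=1$, put $V=[\hat\varphi R(i\cdot)]^\vee$. The entire
function $\hat\varphi$ decays faster than any power in horizontal
strips. So, for $\rho=\pm\delta$, Cauchy's theorem gives
\[
V(t)=\frac{e^{\rho t}}{2\pi}\int_\R R(\rho+is)\Phi(s)\,ds,
\qquad\Phi(s)=e^{ist}\hat\varphi(s-i\rho).
\]
Here $\check\Phi$ is a translate of $e^{-\rho\,\cdot}\varphi$, so
$\|\check\Phi\|_1\le e^\delta$. Using 4) with the sign of $\rho$
opposite to that of $t$, we obtain $\|V(t)\|\le C_1e^{-\delta|t|}$,
where $C_1$ does not depend on $\varphi$. For $f\in\mathcal S(X)$, both
$\varphi*M_0f$ and $V*f$ equal
$[\hat\varphi R(i\cdot)\hat f]^\vee$. Hence, by Young's inequality,
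\[
\|\varphi*M_0f\|_p\le\frac{2C_1}{\delta}\|f\|_p.
\]
Let the support of $\varphi$ shrink to $0$. As $M_0f$ is continuous,
$\varphi*M_0f\to M_0f$ pointwise, and Fatou's lemma yields 2).

\smallskip
It remains to prove the formulas. The identity $M_0f=G*f$, obtained
above on $\mathcal S(X)$, extends to $L_1(\R;X)$ by continuity. By
\eqref{lap} and Fubini's theorem,
\[
\frac1{2\pi}\int_{-N}^N\Big(1-\frac{|s|}N\Big)R(is)x\,e^{ist}\,ds
=\int_\R\frac{1-\cos\tau}{\pi\tau^2}\,
G\Big(t-\frac\tau N\Big)x\,d\tau.
\]
The Fej\'er kernel on the right is even, nonnegative and has integral
$1$. The function $G(\cdot)x$ is bounded and continuous off $0$, with
one-sided limits $Px$ and $Px-x$ at $0$. By dominated convergence,
\eqref{ces} equals $G(t)x$ for $t\ne0$ and $Px-\frac12x$ for $t=0$.
\end{proof}

Taking $p=2$ and using Plancherel's theorem, one recovers the classical
criterion.

\begin{corollary}[\cite{Ge,He,Pr}]
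On a Hilbert space, hyperbolicity of $\mathbf{T}$ is equivalent to the
existence and boundedness of $R(is)$ for $s\in\R$.
\end{corollary}

\begin{remark}
The proof uses 3) only for $\rho=0$, whereas the proof in \cite{LS}
needs lines on both sides of the imaginary axis. It uses 4) only for
$\rho=\pm\delta$. The growth bound in \eqref{temp} plays no role in
Lemma~\ref{orbit}, which needs only $i\R\cap\sigma(A)=\emptyset$.
\end{remark}

\end{document}
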